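\documentclass[hidelinks]{article}
\usepackage{hyperref}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\boxdot$}}
  {\end{proof}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{A short proof of the dense model theorem\\ for random discrete structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    The dense model theorem says that every subset of a sparse random set has, up to scaling, the same statistics as some subset of the ground set. It originates in the work of Conlon and Gowers, was extended to general hypergraphs by Allen, B\"ottcher, Lada, and Mergoni Cecchelli, and recently received a simpler proof by Nenadov. We give a considerably shorter proof of Nenadov's version. Symmetrisation reduces the existence of all the models to a single second-moment computation, and concentration of measure then makes the failure probability exponentially small. The constants we obtain are polynomial in the error parameter.
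\end{abstract}

\section{Introduction}

Many theorems of extremal combinatorics remain true inside a sparse random host. For example, if $p$ is large enough, then the largest triangle-free subgraph of $G(n,p)$ typically contains about half of its edges, just as in $K_n$. The Ramsey theorem of R\"odl and Ruci\'nski \cite{rodl95} was the first general result of this kind. The corresponding versions of the theorems of Tur\'an and Szemer\'edi are due to Conlon and Gowers \cite{conlon16} and Schacht \cite{schacht16}, and they also follow from the container theorems of Balogh, Morris, and Samotij \cite{balogh15} and Saxton and Thomason \cite{saxton15}.

A \emph{dense model theorem} gives a direct explanation of this phenomenon. It replaces an arbitrary subset of the random host by a subset of the complete structure which has the same relative size and the same relative number of configurations. Any robust inequality between these quantities then passes from the dense setting to the sparse one. The idea goes back to Green and Tao \cite{green08}. For random hosts, we are aware of two ways of constructing such models.

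\begin{itemize}
    \item The \emph{duality} approach of Conlon and Gowers \cite{conlon16} separates a set without a model from all dense sets by a hyperplane. One then has to show that the centred indicator function of the host does not correlate with the positive part of any convex combination of certain test functions. To do so, one truncates the test functions, approximates the positive part by a polynomial, and estimates correlations with the resulting products. In the case of graphs, the argument in \cite{conlon16} needs the counted graph to be strictly balanced. Allen, B\"ottcher, Lada, and Mergoni Cecchelli \cite{allen26} removed this restriction, obtained an optimal failure probability, and proved an abstract version for hypergraphs.

    \item The \emph{fingerprint} approach of Nenadov \cite{nenadov26} passes to a multipartite subhypergraph and builds the model part by part, using sampling and an energy increment. The model can be recovered from a small amount of data, which makes it possible to combine Janson's inequality with a union bound. The errors are controlled by the R\"odl--Ruci\'nski deletion method. This is the simplest previous proof that we know of.
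\end{itemize}

We return to duality, and show that the required correlation estimate has a direct proof of about a page. It involves no truncation or polynomial approximation, and none of the steps of the fingerprint construction other than one random sample.

\paragraph{Hypergraph setup.}
We use the notation of \cite{nenadov26}. We write $X \sim V_p$ if $X$ contains the elements of the finite set $V$ independently, each with probability $p$. If $\cH$ is a $k$-uniform hypergraph, then $e_\cH(S)$ is the number of its edges contained in $S$, and
$$
    \mu_\cH(q) = e(\cH) q^k, \qquad \Delta_\cH(q) = \sum_{\substack{(h,h') \in \cH \times \cH \\ h \cap h' \neq \emptyset}} q^{|h \cup h'|}.
$$
Pairs with $h = h'$ are included in the sum. All logarithms are natural. Our aim is to prove the following result, which is \cite[Theorem 1.1]{nenadov26} and a version of \cite[Theorem 2.4]{allen26}.

\begin{theorem} \label{thm:main}
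    Given an integer $k \ge 2$ and reals $\varepsilon > 0$ and $K \ge 1$, there are $c, \delta > 0$ and $T > 1$ with the following property. Suppose that $\cH$ is a $k$-uniform hypergraph on a set $V$ of $N \ge 1$ vertices, that $q \in [1/N,1]$ satisfies
    \begin{equation} \label{eq:hypothesis}
        \Delta_\cH(q) \le K \frac{\mu_\cH(q)^2}{Nq},
    \end{equation}
    that $p \in (Tq,1]$, and that $\cA$ is a family of at most $2^{\delta Np}$ subsets of $V$. Then, with probability at least $1 - e^{-cNp}$, the set $X \sim V_p$ is such that whenever
    $$
        Y \subseteq X' \subseteq X, \qquad |X'| \ge (1-\delta)Np, \qquad e_\cH(X') \le (1+\varepsilon/4)\mu_\cH(p),
    $$
    some $C \subseteq V$ satisfies
    \begin{equation} \label{eq:model}
        \max_{A \in \cA} \bigl| |Y \cap A| - p|C \cap A| \bigr| \le \varepsilon Np
        \quad \text{ and } \quad
        \bigl| e_\cH(Y) - p^k e_\cH(C) \bigr| \le \varepsilon e(\cH) p^k.
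    \end{equation}
\end{theorem}

We call a set $C$ satisfying \eqref{eq:model} an \emph{$\varepsilon$-model} of $Y$. Note that this notion does not refer to $X$.

In the main example, $V = E(K_n)$ and the edges of $\cH$ are the copies of a fixed graph. Theorem~\ref{thm:main} then implies the two-sided counting lemma for subgraphs of $G(n,p)$, as shown in \cite[Section 5]{nenadov26}. For $\varepsilon \le 1$, our proof gives
$$
    T = O_k(K^3/\varepsilon^4) \quad \text{ and } \quad c, \delta = \Omega_k(\varepsilon^4/K^2),
$$
whereas the value of $T$ chosen in \cite{nenadov26} is at least exponential in $K/\varepsilon^2$. We do not treat the colourings and subcounts which appear in the more general theorem of \cite{allen26}.

\paragraph{Main idea.}
The property ``every subset of $X$ has a model'' is inherited by subsets of $X$. Therefore, if it holds with probability $1/2$, then with all but exponentially small probability it holds after a few vertices are deleted. This is why it suffices to bound one expectation, and why no upper tails need to be considered.

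Let $\nu = \one_X/p$. By duality, the quantity to bound is $\E \max_\psi \ip{\nu - 1}{\psi_+}$, where $\psi$ runs over convex combinations of test functions and $\psi_+ = \max\{\psi, 0\}$. The difficulty is that the tests depend on $X$. We replace the constant $1$ by an independent copy $\tilde\nu$ of $\nu$, and enlarge the class of tests so that it depends only on $\nu + \tilde\nu$. Conditionally on this sum, the tests are fixed while the signs of $\nu - \tilde\nu$ are independent. The contraction principle now removes the positive part, and the convex combinations disappear with it. Finally, each test is an average of tests built from a much sparser set $Z \sim V_q$. There are only $2^{O(|Z|)}$ of these, and the size of their coefficients is exactly what \eqref{eq:hypothesis} controls.

The individual tools are known. The duality step is that of Gowers \cite{gowers10} and Reingold, Trevisan, Tulsiani, and Vadhan \cite{reingold08}. Test functions of this type, and the idea of reducing their number by passing to sparser random sets, come from \cite{conlon16}; sampling plays a similar role in \cite{alon03} and \cite{nenadov26}. Symmetrisation for classes that depend on the sample is used in learning theory, for instance in \cite{foster19}. Separation and contraction have recently been combined by Nenadov and Verlinde \cite{verlinde26}, who follow ideas of Bender and Krauthgamer, to obtain dense models of positive semidefinite matrices. The way in which the upper bound on $e_\cH(X')$ enters at the end is adapted from \cite{nenadov26}. Our contribution is to show that symmetrisation, one sparse sample, and concentration suffice for Theorem \ref{thm:main}.

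\paragraph{Structure of the paper.}
Section \ref{sec:deletion} contains the deletion lemma for hereditary properties. In Section \ref{sec:model} we show that, with probability at least $1/2$, every subset of $X$ has a model. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}. Apart from the minimax theorem and textbook inequalities, everything that we use is proved here.

\section{Deletion lemma}
\label{sec:deletion}

The following is a standard instance of concentration in product spaces (cf.\ Talagrand \cite{talagrand95}).

\begin{lemma} \label{lemma:deletion}
    Let $|V| = N$ and $p, \eta \in (0,1]$, and let $\cD \subseteq 2^V$ be closed under taking subsets. Suppose that $X \sim V_p$ lies in $\cD$ with probability at least $1/2$. Then, with probability at least $1 - 2e^{-\eta^2 Np/8}$, we have $X \setminus R \in \cD$ for some $R \subseteq X$ with $|R| \le \eta Np$.
\end{lemma}
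\begin{proof}
    Let $d(S)$ be the least size of a set $R$ with $S \setminus R \in \cD$. Then $d(S) \le d(S \cup \{v\}) \le d(S) + 1$. Reveal $X$ one vertex at a time. When $v$ is revealed, the conditional expectation of $d(X)$ changes by $a(\one_X(v) - p)$, where $a \in [0,1]$ is determined by the earlier vertices. This increment has conditional mean zero and variance at most $p$. As $e^x \le 1 + x + x^2$ for $|x| \le 1$, it follows that
    $$
        \E e^{\lambda (d(X) - \E d(X))} \le (1 + \lambda^2 p)^N \le e^{\lambda^2 Np} \quad \text{ for } |\lambda| \le 1.
    $$
    Multiplying the bounds for $\lambda = -\eta/4$ and $\lambda = \eta/4$, and using $\Pr(d(X) = 0) \ge 1/2$, we get
    \[
        \tfrac12 \cdot e^{\eta^2 Np/4} \Pr\bigl(d(X) > \eta Np\bigr) \le \E e^{-\eta d(X)/4} \cdot \E e^{\eta d(X)/4} \le e^{\eta^2 Np/8}. \qedhere
    \]
\end{proof}

\section{Model lemma}
\label{sec:model}

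From now on, $k$, $K$, $\cH$, $V$, $N$, and $q$ are as in Theorem \ref{thm:main}, and $m = e(\cH)$. The hypothesis \eqref{eq:hypothesis} is used only through the two bounds
\begin{equation} \label{eq:moments}
    \sum_{h,h' \in \cH} |h \cap h'| \, q^{|h \cup h'| - 1} \le \frac{kKm^2}{N} q^{2k-2}
    \quad \text{ and } \quad
    \sum_{v \in V} \deg_\cH(v)^2 \le \frac{kKm^2}{N}.
\end{equation}
The first holds because its left side is at most $k\Delta_\cH(q)/q$. It implies the second, since $\sum_v \deg_\cH(v)^2 = \sum_{h,h'} |h \cap h'|$ and $|h \cup h'| - 1 \le 2k-2$ whenever $h$ and $h'$ intersect.

The next lemma is the core of the paper.

\begin{lemma} \label{lemma:model}
    Let $p \in [q,1]$, let $\cA$ be a nonempty family of subsets of $V$, and put
    $$
        \rho = 3^k \sqrt{\frac{Kq}{p}} + 2\sqrt{\frac{\log(2|\cA|)}{Np}}.
    $$
    With probability at least $1/2$, every subset of $X \sim V_p$ has a $3k\rho$-model.
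\end{lemma}

For $g, \psi \in \R^V$, write $\ip{g}{\psi} = \sum_{v} g(v)\psi(v)$. We need two classical facts about random signs: the contraction principle (see \cite[Chapter 4]{ledoux91}) and the maximal inequality for a finite class (see \cite{massart00}).

\begin{lemma} \label{lemma:signs}
    Let $\xi \in \R^V$ have independent coordinates, with $\xi(v)$ uniform on $\{-a_v, a_v\}$ for some $a_v \ge 0$. Let $\Psi \subseteq \R^V$ be nonempty and compact.
    \begin{enumerate}[label=\textup{(\roman*)}]
        \item \label{item:contraction} We have $\E \max_{\psi \in \Psi} \ip{\xi}{\psi_+} \le \E \max_{\psi \in \Psi} \ip{\xi}{\psi}$.
        \item \label{item:finite} If $\Psi$ is finite and $|\psi(v)| \le b_v$ for all $\psi \in \Psi$ and $v \in V$, then
        $$
            \E \max_{\psi \in \Psi} \ip{\xi}{\psi} \le \Bigl( 2 \log|\Psi| \sum_{v} a_v^2 b_v^2 \Bigr)^{1/2}.
        $$
    \end{enumerate}
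\end{lemma}
\begin{proof}
    For \ref{item:contraction}, we replace $\psi_+(v)$ by $\psi(v)$ for one $v$ at a time. Condition on the other coordinates of $\xi$, and let $r(\psi)$ be their contribution to the current sum. Then
    \begin{align*}
        2\, \E \max_\psi \bigl( r(\psi) + \xi(v)\psi_+(v) \bigr)
        &= \max_{\psi,\psi'} \bigl( r(\psi) + r(\psi') + a_v (\psi_+(v) - \psi'_+(v)) \bigr) \\
        &\le \max_{\psi,\psi'} \bigl( r(\psi) + r(\psi') + a_v |\psi(v) - \psi'(v)| \bigr).
    \end{align*}
    Since $\psi$ and $\psi'$ can be swapped, dropping the absolute value does not change the last maximum. It therefore equals $2\, \E \max_\psi ( r(\psi) + \xi(v)\psi(v) )$.

    For \ref{item:finite}, Jensen's inequality and $\cosh x \le e^{x^2/2}$ give, for all $\lambda > 0$,
    $$
        \exp\Bigl( \lambda\, \E \max_\psi \ip{\xi}{\psi} \Bigr) \le \sum_\psi \E e^{\lambda \ip{\xi}{\psi}} \le |\Psi| \exp\Bigl( \frac{\lambda^2}{2} \sum_v a_v^2 b_v^2 \Bigr).
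    $$
    Take logarithms and optimise over $\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:model}]
    For $g_1, \ldots, g_k \in \R^V$, let
    $$
        \Lambda(g_1, \ldots, g_k) = \frac{1}{k!\, m} \sum_{\substack{(v_1, \ldots, v_k) \in V^k \\ \{v_1, \ldots, v_k\} \in \cH}} g_1(v_1) \cdots g_k(v_k).
    $$
    This form is symmetric and multilinear, and $m\Lambda(\one_S, \ldots, \one_S) = e_\cH(S)$. (If $m = 0$, take $\Lambda = 0$; all estimates below involving edges are then trivial.) For $w : V \to [0,\infty)$, define the seminorms
    $$
        \|g\|_w = \max_{|g_2|, \ldots, |g_k| \le w} \Lambda(g, g_2, \ldots, g_k)
        \quad \text{ and } \quad
        \|g\|_\cA = \max_{A \in \cA} \frac{|\ip{g}{\one_A}|}{N}.
    $$
    Let $\Psi_w$ be the convex hull of the corresponding \emph{tests}, that is, of the functions $v \mapsto \Lambda(\one_{\{v\}}, g_2, \ldots, g_k)$ with $|g_2|, \ldots, |g_k| \le w$ and the functions $\pm\one_A/N$ with $A \in \cA$. The set $\Psi_w$ is compact, contains $0$, grows with $w$, and satisfies
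    \begin{equation} \label{eq:dual}
        \max_{\psi \in \Psi_w} \ip{g}{\psi} = \max\{ \|g\|_w, \|g\|_\cA \}.
    \end{equation}
    Put $\nu = \one_X/p$ and
    $$
        M(X) = \max_{\psi \in \Psi_{\nu+1}} \ip{\nu - 1}{\psi_+} \ge 0.
    $$
    By Markov's inequality, the lemma follows from the next two claims.

    \begin{claim} \label{claim:expectation}
        $\E M(X) \le \rho$.
    \end{claim}
    \begin{claimproof}
        Let $\tilde X$ be an independent copy of $X$, and set
        $$
            \tilde\nu = \one_{\tilde X}/p, \qquad \xi = \nu - \tilde\nu, \qquad w = \nu + \tilde\nu + 1.
        $$
        Note that $\E \xi(v)^2 \le 2/p$. The function $w$ determines the symmetric difference of $X$ and $\tilde X$. Conditionally on $w$, the function $\xi$ vanishes outside this set, and its values on this set are independent and uniform on $\{-1/p, 1/p\}$. Thus Lemma \ref{lemma:signs} applies conditionally on $w$, with $a_v = |\xi(v)|$. Using $\E\tilde\nu = 1$ and $\Psi_{\nu+1} \subseteq \Psi_w$, then Lemma \ref{lemma:signs}\ref{item:contraction}, and then \eqref{eq:dual}, we obtain
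        \begin{equation} \label{eq:symmetrise}
            \E M(X) \le \E \max_{\psi \in \Psi_w} \ip{\xi}{\psi_+} \le \E \max_{\psi \in \Psi_w} \ip{\xi}{\psi} \le \E\|\xi\|_w + \E\|\xi\|_\cA.
        \end{equation}
        By Lemma \ref{lemma:signs}\ref{item:finite} and Jensen's inequality,
        $$
            \E\|\xi\|_\cA \le \Bigl( 2\log(2|\cA|) \sum_v \frac{\E\xi(v)^2}{N^2} \Bigr)^{1/2} \le 2\sqrt{\frac{\log(2|\cA|)}{Np}}.
        $$

        It remains to bound $\E\|\xi\|_w$. Given $X$ and $\tilde X$, form $Z$ by including each $v$ independently with probability $qw(v)/3 \le q/p \le 1$. Different vertices choose their membership in $X$, $\tilde X$, and $Z$ independently, and $\E w(v) = 3$, so unconditionally $Z \sim V_q$. If $|g_i| \le w$, then $g_i' = g_i \one_Z/w$ satisfies $|g_i'| \le \one_Z$ and $\E_Z\, g_i' = qg_i/3$. As the vertices of an edge are distinct,
        $$
            \Lambda(\xi, g_2, \ldots, g_k) = (3/q)^{k-1}\, \E_Z \Lambda(\xi, g_2', \ldots, g_k'),
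        $$
        and hence
        \begin{equation} \label{eq:sparsify}
            \E\|\xi\|_w \le (3/q)^{k-1}\, \E\|\xi\|_{\one_Z}.
        \end{equation}

        Now condition on both $w$ and $Z$. Since $Z$ was sampled using only $w$, the law of $\xi$ is the same as conditionally on $w$ alone. By multilinearity, the maximum defining $\|\xi\|_{\one_Z}$ is attained by functions $g_i$ with values $\pm 1$ on $Z$. It is thus a maximum of at most $2^{k|Z|}$ linear forms in $\xi$. In each of them, the coefficient of $\xi(v)$ has absolute value at most $d_Z(v)/(km)$, where
        $$
            d_Z(v) = |\{ h \in \cH \; : \; v \in h \text{ and } h \setminus \{v\} \subseteq Z \}|.
        $$
        Lemma \ref{lemma:signs}\ref{item:finite}, followed by the Cauchy--Schwarz inequality and $\E|Z| = Nq$, gives
        $$
            \E\|\xi\|_{\one_Z}
            \le \frac{1}{km}\, \E\Bigl[ \Bigl( 2k|Z| \sum_v \xi(v)^2 d_Z(v)^2 \Bigr)^{1/2} \Bigr]
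            \le \frac{1}{km} \Bigl( 2kNq \sum_v \E\bigl[ \xi(v)^2 d_Z(v)^2 \bigr] \Bigr)^{1/2}.
        $$
        The variable $d_Z(v)$ depends only on $Z \setminus \{v\}$, so it is independent of $\xi(v)$. Moreover, $\sum_v \E d_Z(v)^2$ is precisely the first sum in \eqref{eq:moments}. Therefore,
        $$
            \E\|\xi\|_{\one_Z} \le \frac{1}{km} \Bigl( 2kNq \cdot \frac{2}{p} \cdot \frac{kKm^2}{N} q^{2k-2} \Bigr)^{1/2} = 2q^{k-1}\sqrt{\frac{Kq}{p}}.
        $$
        By \eqref{eq:sparsify} we have $\E\|\xi\|_w \le 3^k\sqrt{Kq/p}$, and the claim follows from \eqref{eq:symmetrise}.
    \end{claimproof}

    \begin{claim} \label{claim:duality}
        If $M(X) \le 2\rho$, then every $Y \subseteq X$ has a $3k\rho$-model.
    \end{claim}
    \begin{claimproof}
        Let $g = \one_Y/p$, so that $0 \le g \le \nu$. The minimax theorem states that $\min$ and $\max$ can be exchanged for a function which is affine in each of two arguments, when these range over nonempty compact convex subsets of $\R^V$. Thus
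        $$
            \min_{f \in [0,1]^V} \; \max_{\psi \in \Psi_{\nu+1}} \ip{g - f}{\psi}
            = \max_{\psi \in \Psi_{\nu+1}} \bigl( \ip{g}{\psi} - \ip{1}{\psi_+} \bigr)
            \le M(X) \le 2\rho.
        $$
        By \eqref{eq:dual}, some $f : V \to [0,1]$ satisfies $\|g - f\|_\cA \le 2\rho$ and $\|g - f\|_{\nu+1} \le 2\rho$. Both $g$ and $f$ are bounded by $\nu + 1$, so replacing $g$ by $f$ in one argument at a time gives
        $$
            |\Lambda(g, \ldots, g) - \Lambda(f, \ldots, f)| \le 2k\rho.
        $$

        Let $C$ contain each $v$ independently with probability $f(v)$. The last bounds say that
        $$
            \bigl| |Y \cap A|/p - \E|C \cap A| \bigr| \le 2\rho N \quad (A \in \cA)
            \quad \text{ and } \quad
            \bigl| e_\cH(Y)/p^k - \E e_\cH(C) \bigr| \le 2k\rho m.
        $$
        Since $Nq \ge 1 \ge p$, we have $\rho^2 N \ge 4\log(2|\cA|)$ and $\rho^2 N \ge 9^k K$. By Hoeffding's inequality, the probability that some $|C \cap A|$ deviates from its mean by more than $\rho N$ is at most $2|\cA|e^{-2\rho^2 N} < 1/2$. The variance of $e_\cH(C)$ is at most the number of ordered pairs of intersecting edges, which is at most $kKm^2/N$ by \eqref{eq:moments}. By Chebyshev's inequality, $e_\cH(C)$ deviates from its mean by more than $\rho m$ with probability at most $k/9^k < 1/2$. Any $C$ avoiding both events is a $3k\rho$-model of $Y$.
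    \end{claimproof}

    This completes the proof of the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Set
    $$
        \eta = \frac{\min\{\varepsilon,1\}^2}{48kK}, \qquad
        \delta = \Bigl( \frac{\eta}{12k} \Bigr)^2, \qquad
        T = \frac{9^k K}{\delta}, \qquad
        c = \frac{\eta^2}{16}.
    $$
    Add $V$ to $\cA$. As $Np > T \ge 2/\delta$, the new family satisfies $\log(2|\cA|) \le \delta Np + 2 \le 2\delta Np$. The parameter $\rho$ in Lemma \ref{lemma:model} is therefore at most $\sqrt{\delta} + 2\sqrt{2\delta} \le 4\sqrt{\delta}$, and so $3k\rho \le \eta$.

    Let $\cD$ be the family of those subsets of $V$ all of whose subsets have an $\eta$-model. This family is closed under taking subsets, and $\Pr(X \in \cD) \ge 1/2$ by Lemma \ref{lemma:model}. Since $cNp \ge c/\delta \ge 1$, Lemma \ref{lemma:deletion} shows that, with probability at least $1 - 2e^{-2cNp} \ge 1 - e^{-cNp}$, there is a set $R$ with $|R| \le \eta Np$ and $X \setminus R \in \cD$. Fix such $X$ and $R$, and let $Y \subseteq X' \subseteq X$ be as in the theorem. Let $C$ be an $\eta$-model of $Y \setminus R$, and let $D$ be an $\eta$-model of $X' \setminus R$. We show that $C$ is an $\varepsilon$-model of $Y$.

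    Adding back the vertices of $Y \cap R$ changes each $|Y \cap A|$ by at most $\eta Np$, so the first inequality in \eqref{eq:model} holds with $2\eta \le \varepsilon$ in place of $\varepsilon$.

    For the second, we use $D$ to see that few edges inside $X'$ meet $R$. From $|X' \setminus R| \ge (1 - 2\eta)Np$ and $V \in \cA$ we get $|V \setminus D| \le 3\eta N$. By the Cauchy--Schwarz inequality and \eqref{eq:moments},
    $$
        m - e_\cH(D) \le \sum_{v \notin D} \deg_\cH(v) \le m\sqrt{3\eta kK} \le \varepsilon m/4.
    $$
    Consequently, $e_\cH(X' \setminus R) \ge (1 - \varepsilon/4 - \eta) mp^k$. Every edge inside $Y$ is also inside $X'$, so the assumed upper bound on $e_\cH(X')$ yields
    $$
        0 \le e_\cH(Y) - e_\cH(Y \setminus R) \le e_\cH(X') - e_\cH(X' \setminus R) \le (\varepsilon/2 + \eta) mp^k.
    $$
    As $C$ is an $\eta$-model of $Y \setminus R$, we conclude that
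    \[
        \bigl| e_\cH(Y) - p^k e_\cH(C) \bigr| \le (\varepsilon/2 + 2\eta) mp^k \le \varepsilon e(\cH) p^k. \qedhere
    \]
\end{proof}

\end{document}
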